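\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbb{I}}

\title{Sharp Conditions for the Optimality of Spectral Clustering\\ in the Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an isotropic Gaussian mixture with centers at distance at least $\Delta$, spectral clustering is known to attain the minimax rate $\exp(-(1-o(1))\Delta^2/8)$ without a spectral gap, provided $\Delta$ exceeds a large power of the number $k$ of clusters. We determine the separation that it actually needs. For $n$ points in $\R^p$ and cluster sizes between $m$ and $M$, it suffices that $\Delta^2\ge CM/m$ and $\Delta^2\gg\log k+\sqrt{np}/m+p^2/(nm)$. Matching lower bounds show that the first condition is sharp up to the constant, and that neither of the two terms involving $p$ can be reduced. In particular, the restriction $p=o(n\Delta)$ of earlier work is a real limitation of the algorithm. Shrinking the singular values removes this limitation and gives the exact minimax exponent for $p>n$ whenever $m\Delta^2\gg\sqrt{np}$.
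\end{abstract}

\section{Introduction}

A standard way to divide $n$ observations in $\R^p$ into $k$ groups is to project them on the $k$ leading singular vectors of the data matrix and then run $k$-means. The basic test case for this procedure is the Gaussian Mixture Model with identity covariance. If the centers are at distance at least $\Delta$, no method has a worst-case misclustering rate below $\exp(-(1+o(1))\Delta^2/8)$ \cite{LZ16}.

L\"offler, Zhang and Zhou \cite{LZZ21} proved that spectral clustering attains this rate, with no refinement step and no assumption on the singular values of the signal. Writing $\beta n/k$ for the size of the smallest cluster, their condition is
\[
\Delta\gg k^{10.5}\beta^{-0.5}(1+p/n).
\]
Zhang and Zhou \cite{ZZ24} lowered the power of $k$ to $3.5$ by a leave-one-out argument, when $\beta n/k^4$ is large. To our knowledge this is the best condition available. It leaves open the correct dependence on $k$. It also leaves open whether the implied restriction $p=o(n\Delta)$ is needed; in \cite{LZZ21} it is attributed to the method of proof.

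In this paper we answer both questions. The main result can be summarized as follows.

\begin{theorem}[Informal Statement of the Main Result]
Let $m$ and $M$ be the smallest and largest cluster sizes. For every configuration of centers, spectral clustering has misclustering error at most $\exp(-(1-o(1))\Delta^2/8)$ with high probability, provided
\[
\Delta^2\ge C\frac Mm\qquad\text{and}\qquad \Delta^2\gg\log k+\frac{\sqrt{np}}{m}+\frac{p^2}{nm}.
\]
The first condition is necessary up to the value of $C$. The conditions $\Delta^2\gg\sqrt{np}/m$ and $\Delta^2\gg p^2/(nm)$ are both necessary.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:lower} give the precise statements. In the parameters of \cite{LZZ21,ZZ24}, the condition becomes $\Delta\gg k^{0.5}\beta^{-0.5}(1+p/n)$, and this order cannot be improved. For clusters of comparable sizes it becomes
\[
\Delta^2\gg\log k+k\sqrt{p/n}+k(p/n)^2 .
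\]
Thus for $n\ge k^2p$ it is enough that $\Delta^2\gg\log k$, the order below which consistent clustering is in general impossible \cite{EGV24}.

The term $p^2/(nm)$ comes from weighting the singular vectors by the raw singular values. In Theorem \ref{thm:shrink} we show that shrunken weights attain the minimax exponent $\Delta^4/(8(\Delta^2+2p/m))$ for $p>n$, for general $k$ and again without a spectral gap. This exponent was known for two symmetric clusters, through methods that delete the diagonal of the Gram matrix \cite{Nda22,AFW22}. For general $k$ it appears in the exact recovery threshold of \cite{CY21}. Exponents of the right order, with unspecified constants, are known for semidefinite programming \cite{GV19} and for $k$-means on the raw data \cite{EGV24}.

Like \cite{LZZ21}, we use the rotation invariance of the noise; see also \cite{Paul07}. We apply it to the whole Gram matrix of the embedded data instead of individual singular vectors. The upper bounds then need no perturbation theory for singular subspaces, which is where the powers of $k$ were lost.

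\paragraph{Organization.} Section \ref{sec:main} presents the model, the algorithms and the results. Section \ref{sec:disc} discusses their scope. The upper bounds are proved in Section \ref{sec:proof}, with the lemmas proved in Appendix \ref{app:lemmas}. The lower bounds are proved in Appendix \ref{app:lower}.

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle\cdot,\cdot\rangle$ for the Euclidean or trace inner product. The standard basis vectors are $e_1,e_2,\dots$, and $x_+=\max(x,0)$. The letters $c,C$ denote positive absolute constants that may change from line to line. Limits are taken as $n\to\infty$, with all other parameters allowed to depend on $n$, and $a\ll b$ means $a=o(b)$.

\section{Main Results}\label{sec:main}

\subsection{Gaussian Mixture Model}

We observe the matrix $X\in\R^{p\times n}$ with independent columns
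\[
X_i=\theta^*_{z_i^*}+\epsilon_i,\qquad \epsilon_i\sim\mathcal N(0,I_p),
\]
where $z^*\in[k]^n$ and $2\le k\le n/2$. The centers satisfy $\|\theta_a^*-\theta_b^*\|\ge\Delta$ for $a\ne b$ and are otherwise arbitrary. The smallest cluster has size $m=\beta n/k\ge1$ and the largest has size $M$. The loss is
\[
\ell(z,z^*)=\min_\phi\frac1n\sum_{i=1}^n\ind\{\phi(z_i)\ne z_i^*\},
\]
where the minimum is over permutations of $[k]$.

\subsection{Spectral Clustering}

We study the algorithm of \cite{LZZ21} without modification.

\medskip\noindent\textbf{Algorithm 1 (Spectral Clustering).}
\begin{enumerate}
\item Compute the singular value decomposition $X=\sum_j\hat\sigma_j\hat u_j\hat v_j^T$, with $\hat\sigma_1\ge\hat\sigma_2\ge\cdots$.
\item Let $\hat Y$ be the matrix with rows $\hat\sigma_j\hat v_j^T$, $j\le\min(k,p)$.
\item Return the labels $\hat z$ of a global minimizer of $\sum_i\|\hat Y_i-c_{z_i}\|^2$ over $z\in[k]^n$ and centers $c_1,\dots,c_k$, where $\hat Y_i$ is the $i$th column of $\hat Y$.
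\end{enumerate}

\subsection{Optimality}

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C>0$ such that the following holds. For $1\le t\le\sqrt n$, put
\[
\eta=\frac1{\Delta^2}\Big(\log\frac nm+\frac{\sqrt{np}+p+t\sqrt n}{m}\Big),\qquad \rho=\frac{p^2}{nm\Delta^2}.
\]
If $m\Delta^2\ge1600M$ and $\eta\le c_0$, then there is an event $\mathcal E$ with $\PP(\mathcal E^c)\le Ce^{-t^2/2}$ such that the output of Algorithm 1 satisfies
\[
\E\big[\ell(\hat z,z^*)\ind_{\mathcal E}\big]\le\exp\Big(-\frac{1-C\sqrt\eta}{(1+C\sqrt\rho)^2}\,\frac{\Delta^2}8\Big).
\]
\end{theorem}

The informal statement follows by letting $t\to\infty$ slowly and applying Markov's inequality. Here one uses $p\le\sqrt{np}+p^2/n$ and $n/m\le kM/m\le k\Delta^2$.

For a direct comparison with \cite{LZZ21,ZZ24}, take $t=\sqrt n$. With $\psi$ as below, $\eta$, $\rho$ and $M/(m\Delta^2)$ are all at most $3/\psi^2$.

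\begin{corollary}\label{cor:beta}
If $\psi=\Delta/\big(k^{0.5}\beta^{-0.5}(1+p/n)\big)$ exceeds an absolute constant, then
\[
\E\,\ell(\hat z,z^*)\le\exp\Big(-\Big(1-\frac C\psi\Big)\frac{\Delta^2}8\Big)+Ce^{-n/2}.
\]
\end{corollary}

\subsection{Necessity of the Conditions}

For the lower bounds, fix cluster sizes $m=n_1=n_2\le\dots\le n_k=M$ with sum $n$, and put
\[
\I=\frac{\Delta^4}{8(\Delta^2+2p/m)}.
\]
Let $\Theta$ be the set of parameters with separation at least $\Delta$ whose cluster sizes differ from $n_1,\dots,n_k$ by at most $h=\lceil m/(4+\I)\rceil$. The following benchmark adapts the arguments of \cite{LZ16,Nda22}.

\begin{proposition}\label{prop:minimax}
If $m\ge12$ and $m\Delta^2\to\infty$, then
\[
\inf_{\hat z}\sup_\Theta\E\,\ell(\hat z,z^*)\ge\frac{cm}{n(1+\I)^2}\,e^{-(1+o(1))\I}.
\]
\end{proposition}

We next consider Algorithm 1 itself, in the range
\begin{equation}\label{eq:range}
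p\ge2k,\qquad \log\frac nm+\frac n{m^2}\ll\Delta^2\ll n .
\end{equation}
The upper limit lies far beyond the level $\Delta^2\asymp\log n$ of exact recovery, and the term $n/m^2$ plays no role when $m\ge\sqrt n$. Note that \eqref{eq:range} implies $m\to\infty$.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:range} and $p\ll m\Delta^2$, and let $z^*$ have cluster sizes $n_1,\dots,n_k$. There is an absolute constant $c>0$ such that, in each case below, there are centers with separation at least $\Delta$ for which the output of Algorithm 1 satisfies the stated bound for large $n$.
\begin{enumerate}
\item[(a)] If $k\ge3$ and $m\Delta^2\le cM$, then $\E\,\ell(\hat z,z^*)\ge c(m/n)^2$.
\item[(b)] If $k\ge3$ and $p\ll n$, then
\[
\E\,\ell(\hat z,z^*)\ge\exp\Big(-\Big(1-c\min\Big\{1,\frac{np}{m^2\Delta^4}\Big\}+o(1)\Big)\frac{\Delta^2}8\Big).
\]
\item[(c)] If $p\gg n$, then
\[
\E\,\ell(\hat z,z^*)\ge\exp\Big(-\frac{1+o(1)}{1+c\rho}\,\frac{\Delta^2}8\Big).
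\]
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:main}, this gives a characterization.

\begin{corollary}\label{cor:iff}
Assume \eqref{eq:range} and $m\Delta^2\ge3200M$. Then Algorithm 1 satisfies
\[
\sup_\Theta\E\,\ell(\hat z,z^*)\le e^{-(1-o(1))\Delta^2/8}
\quad\text{if and only if}\quad m\Delta^2\gg\sqrt{np}+p^2/n .
\]
\end{corollary}

Part (a) with $M\asymp n$, and part (c), show that the order $k^{0.5}\beta^{-0.5}(1+p/n)$ in Corollary \ref{cor:beta} cannot be improved. Moreover, for $n\ll p\ll m\Delta^2$, Theorems \ref{thm:main} and \ref{thm:lower}(c) show that the worst-case exponent of Algorithm 1 has exact order $\Delta^2/(1+\rho)$.

The loss can be severe. Take two clusters of equal size, $\Delta^2=9\log n$ and $p=\lfloor n(\log n)^{3/4}\rfloor$. For suitable centers, Algorithm 1 misclusters $n^{1-o(1)}$ points in expectation. The next algorithm makes no error with high probability.

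\subsection{Shrinking the Singular Values}

When $p\gg n$, every singular vector receives a weight of at least about $\sqrt p$, even if it carries little signal. The noise in such a vector causes the loss in Theorem \ref{thm:lower}(c). This suggests the following change.

\medskip\noindent\textbf{Algorithm 2 (for $p>n$).} Put $\tau=(\sqrt p+3\sqrt n)^2$. Run Algorithm 1 with $\hat\sigma_j$ replaced by $\sqrt{(\hat\sigma_j^2-\tau)_+}$ in Step 2.

\begin{theorem}\label{thm:shrink}
There are absolute constants $c_0,C>0$ such that the following holds. Let $p>n$ and $1\le t\le\sqrt n$, and put $\zeta=(k/n)^{1/3}+t/\sqrt n$. If $\eta'=\sqrt{np}/(m\Delta^2)\le c_0$, then the output of Algorithm 2 satisfies
\[
\E\,\ell(\hat z,z^*)\le\exp\Big(-\frac{1-C\sqrt{\eta'}}{1+C\zeta}\,\I\Big)+Ce^{-t^2/2}.
\]
\end{theorem}

Suppose that $m\to\infty$, $m\Delta^2\gg\sqrt{np}$ and $\I\ll n$. Then $\I\gg n/m$ and $h\ll m$. Taking $t^2=2\I$ and comparing with Proposition \ref{prop:minimax}, we see that the minimax risk over $\Theta$ is $e^{-(1+o(1))\I}$ and that Algorithm 2 attains it. This holds however large $p/n$ is.

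\section{Discussion}\label{sec:disc}

\subsection{Computation}
As in the main theorem of \cite{LZZ21}, the $k$-means step is solved exactly. This takes polynomial time for fixed $k$ \cite{IKI94}. We do not analyze approximate solvers. For growing $k$, the low-degree lower bounds of \cite{CV26} suggest that no polynomial-time method covers the whole range of Theorem \ref{thm:main}. For $p\ge n$ and balanced clusters with $k\le\sqrt n$, those of \cite{EGV24} suggest that the threshold $m\Delta^2\asymp\sqrt{np}$ in Theorem \ref{thm:shrink} is a computational barrier, up to logarithmic factors.

\subsection{Unbalanced Clusters}
The condition $\Delta^2\ge CM/m$ is due to the $k$-means objective, which otherwise prefers to merge two small clusters and split a large one. We do not determine the best constant. A different spectral method designed for unbalanced clusters is studied in \cite{DGMT26}.

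\subsection{Noise Distribution}
Our proofs use the isotropic Gaussian law in an essential way. Algorithm 1 does not need the noise level, whereas Algorithm 2 does. For sub-Gaussian noise, \cite{ZZ24} obtain exponential rates under a spectral gap or with an adaptively chosen number of singular vectors. We do not know whether Theorem \ref{thm:main} extends to that setting.

\section{Proof of Main Results}\label{sec:proof}

We use two standard facts.
\begin{itemize}
\item A $1$-Lipschitz function $f$ of a standard Gaussian vector has variance at most $1$, and $\PP(f>\E f+t)\le e^{-t^2/2}$ \cite{BLM13}.
\item A standard Gaussian $a\times b$ matrix $\Gamma$ satisfies $\E\|\Gamma\|\le\sqrt a+\sqrt b$. Each of the events $\|\Gamma\|\le\sqrt a+\sqrt b+t$ and $\min_{\|x\|=1}\|\Gamma x\|\ge\sqrt a-\sqrt b-t$ has probability at least $1-e^{-t^2/2}$ \cite[Theorem II.13]{DS01}.
\end{itemize}

\subsection{Population Quantities}

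Write $X=P+E$ with $P=\E X$, and put $G=X^TX$. Let $\mathcal C_a$ be the $a$th true cluster and $1_{\mathcal C_a}$ its indicator vector. Define
\[
v_a=1_{\mathcal C_a}/\sqrt{|\mathcal C_a|},\qquad w_a=1_{\mathcal C_a}/|\mathcal C_a|,\qquad w_{ab}=w_b-w_a .
\]
Then $Pw_{ab}=\theta_b^*-\theta_a^*$ and $\|w_{ab}\|^2\le2/m$. Complete $V=(v_1,\dots,v_k)$ to an orthogonal matrix $(V,V_\perp)$, and put
\[
N=n-k\ge n/2,\quad B^*=VV^T,\quad Q=I-B^*,\quad \bar X=XV,\quad Z=XV_\perp .
\]
Since $PQ=0$, the matrix $Z$ is standard Gaussian and independent of $\bar X$, and $XX^T=\bar X\bar X^T+ZZ^T$. Consequently
\begin{equation}\label{eq:rot}
X\overset d=X(B^*+V_\perp OV_\perp^T)\qquad\text{for every orthogonal }O\in\R^{N\times N}.
\end{equation}
Let $\Pi$ be the projector on $\hat u_1,\dots,\hat u_{\min(k,p)}$. Algorithm 1 is equivalent to $k$-means on the columns of $\Pi X$.

For any embedding $Y$ with $n$ columns, we write
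\[
F=Y^TY,\qquad \bar y_a=Yw_a,\qquad d_{ab}=\|Yw_{ab}\|,\qquad R=YQ .
\]
For $z\in[k]^n$, let $s(z)$ be the number of $i$ with $z_i\ne z_i^*$. Let $T_z$ be the $n\times n$ matrix with columns $w_{z_i}-w_{z_i^*}$. Put $D_z=YT_z$ and $\Xi_z(K)=\tr(QKT_z)$, so that $\langle R,D_z\rangle=\Xi_z(F)$.

As in \cite{PW07}, we identify a partition of $[n]$ with the orthogonal projector $B$ on the vectors that are constant on its blocks. Its $k$-means cost is $\|Y(I-B)\|_F^2$. Let $\mathcal P_s$ be the set of partitions into at most $k$ blocks with the following property: after some set of $s$ points is deleted, every block is contained in a true cluster.

\subsection{Key Lemmas}

The first lemma shows that the projection loses little signal, whatever the spectrum of $P$. Estimates of this kind go back to \cite{VW04}; see also \cite{EGV25}.

\begin{lemma}\label{lem:gapfree}
The eigenvalues of $XX^T$ on the range of $I-\Pi$ lie between $\lambda_{\min}(ZZ^T)$ and $\lambda_{\max}(ZZ^T)$, and
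\[
\|(I-\Pi)\bar X\|^2\le\omega:=\lambda_{\max}(ZZ^T)-\lambda_{\min}(ZZ^T).
\]
For $1\le t\le\sqrt n$, with probability at least $1-2e^{-t^2/2}$ we have $\|Z\|^2\le C(n+p)$ and $\omega\le C(\sqrt{np}+p+t\sqrt n)$.
\end{lemma}

The second lemma gives Gaussian tails for the statistics $\Xi_z$.

\begin{lemma}\label{lem:tail}
Fix $z\in[k]^n$ and $u>0$. Let $K=X^Tg(XX^T)X$, where $g$ is a measurable matrix-valued function. Each of the following events has probability at most $e^{-u^2/2}$:
\[
\Xi_z(G)>u\|XT_z\|_F,\qquad\qquad \Xi_z(K)>u\,\frac{\sqrt{n+1}}N\,\|QKT_z\|_F .
\]
\end{lemma}

The third lemma bounds the amount of noise that a partition can fit. Its first inequality is of the type used in \cite{GV19}.

\begin{lemma}\label{lem:part}
Every $B\in\mathcal P_s$ satisfies $\|QB\|_F^2\le2s/m$. With probability at least $1-e^{-t^2/2}$, simultaneously for all $s\ge1$ and $B\in\mathcal P_s$,
\[
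\|EQB\|_F^2\le Cs\Big(\log\frac nm+\frac{p+t^2}m\Big)+4M\Big\lfloor\frac sm\Big\rfloor .
\]
\end{lemma}

The last lemma concerns $p>n$. Let $U\in\R^{p\times k}$ be a fixed matrix with orthonormal columns whose span contains the centers.

\begin{lemma}\label{lem:high}
Let $p>n$, and let $\tau,t,\zeta$ be as in Theorem \ref{thm:shrink}. With probability at least $1-Ce^{-t^2/2}$ we have $\hat\sigma_{k+1}\le\|Z\|\le\sqrt p+2\sqrt n$ and $\|U^TE\|\le3\sqrt n$, and for all $x\in\R^n$,
\begin{align}
\|Xx\|^2&\ge\|U^TXx\|^2+(p-4\sqrt{np})\|x\|^2,\label{eq:floor}\\
\|Q(G-\tau I)_+x\|&\le(1+C\zeta)\sqrt n\,\|Xx\|.\label{eq:var}
\end{align}
\end{lemma}

\subsection{Proof Sketch}

We compare the cost of the $k$-means solution with that of the true partition. If the solution has $s$ errors, then a linear statistic $\Xi_z(F)$ must be large, up to a quadratic noise term. Lemma \ref{lem:part} makes the quadratic term negligible, and Lemma \ref{lem:tail} bounds the tail of the linear one.

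A union bound over label vectors, as in the analysis of maximum likelihood in \cite{ZZ16}, is then used twice. The first use shows that $s\ll m$. The second gives the sharp constant. We state this argument for a general embedding, so that it covers both algorithms.

\subsection{A General Bound for $k$-means}

\begin{proposition}\label{prop:master}
There is an absolute constant $c_1>0$ with the following property. Let $0<\delta\le c_1$, $t\ge1$ and $\delta J\ge\log(n/m)+t^2/m$. Suppose that an embedding $Y$ and an event $\mathcal F$ satisfy:
\begin{enumerate}
\item[(A)] On $\mathcal F$, $d_{ab}^2\ge\Delta^2/2$ for all $a\ne b$.
\item[(B)] On $\mathcal F$, $\|RB\|_F^2\le s\Delta^2\big(\delta+\frac1{400}\ind\{s\ge m\}\big)$ for all $s\ge1$ and $B\in\mathcal P_s$.
\item[(C)] For all $z\ne z^*$ and $0<x\le1/2$,
\[
\PP\big(\mathcal F\cap\{\Xi_z(F)\ge x\|D_z\|_F^2\}\big)\le2e^{-4x^2s(z)J}.
\]
\end{enumerate}
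Then there is an event $\mathcal E\subset\mathcal F$ with $\PP(\mathcal F\setminus\mathcal E)\le e^{-t^2/2}$ such that the $k$-means labels of $Y$ satisfy
\[
\E[\ell(\hat z,z^*)\ind_{\mathcal E}]\le e^{-(1-C\sqrt\delta)J}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a basic inequality.} Let $\hat B$ be the $k$-means partition. Give each block $S$ a label $a$ that minimizes $\sum_{i\in S}\|\bar y_a-\bar y_{z_i^*}\|^2$. Different blocks may receive the same label. Let $z$ be the resulting label vector, and put $\hat s=s(z)$ and $D=D_z$. Then $\hat B\in\mathcal P_{\hat s}$, and (A) gives $\|D\|_F^2\ge\hat s\Delta^2/2$ on $\mathcal F$.

The average of the minimized sum over $a=z_j^*$, $j\in S$, is twice the sum of squared deviations of the points $\bar y_{z_i^*}$, $i\in S$, from their mean. Hence $\|D\|_F^2\le2\|D(I-\hat B)\|_F^2$, that is,
\begin{equation}\label{eq:half}
\|D\hat B\|_F^2\le\tfrac12\|D\|_F^2 .
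\end{equation}
The matrix $YB^*+D$ has columns $\bar y_{z_i}$, which are constant on blocks. Therefore $Y(I-\hat B)=(R-D)(I-\hat B)$. The true partition has cost $\|R\|_F^2$, so optimality of $\hat B$ gives $\|R-D\|_F^2-\|(R-D)\hat B\|_F^2\le\|R\|_F^2$. It follows that
\begin{equation}\label{eq:basic}
2\,\Xi_z(F)\ge\|D\|_F^2-\big(\|R\hat B\|_F+\|D\hat B\|_F\big)^2 .
\end{equation}

\emph{Step 2: few errors.} Take $c_1\le1/400$. On $\mathcal F\cap\{\hat s\ge1\}$, condition (B) gives $\|R\hat B\|_F\le\|D\|_F/10$. Since $(1/10+1/\sqrt2)^2<2/3$, \eqref{eq:half} and \eqref{eq:basic} yield $\Xi_z(F)\ge\|D\|_F^2/6$. At most $(enk/s)^s$ label vectors have $s(z)=s$. So (C) gives
\[
\PP(\mathcal F\cap\{\hat s=s\})\le2(enk/s)^se^{-sJ/9}.
\]
Recall that $2\le k\le n/m$ and $J\ge\delta^{-1}\log(n/m)$. For $s>\sqrt\delta m$ and $c_1$ small,
\[
\log(2enk/s)\le\log(2e)+2\log(n/m)+\tfrac12\log(1/\delta)\le J/18 .
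\]
Put $\mathcal E=\mathcal F\cap\{\hat s\le\sqrt\delta m\}$. Summing over $s$ and using $\delta mJ\ge t^2$, we obtain
\[
\PP(\mathcal F\setminus\mathcal E)\le2e^{-\sqrt\delta mJ/18}\le e^{-t^2/2}.
\]

\emph{Step 3: the sharp exponent.} On $\mathcal E$ we have $\hat s\le m/2$, so $z$ uses all $k$ labels. Thus blocks and labels are in bijection, $n\ell(\hat z,z^*)\le\hat s$, and each block has at least $m/2$ points.

Suppose $\hat s\ge1$. Since $D$ has $\hat s$ nonzero columns, Cauchy--Schwarz gives $\|D\hat B\|_F^2\le(2\hat s/m)\|D\|_F^2\le2\sqrt\delta\|D\|_F^2$. Condition (B) gives $\|R\hat B\|_F^2\le2\delta\|D\|_F^2$. Hence \eqref{eq:basic} yields
\[
\Xi_z(F)\ge(\tfrac12-4\sqrt\delta)\|D\|_F^2 .
\]
Put $s_0=e^2nk\,e^{-(1-16\sqrt\delta)J}$. By (C) and the union bound, $\PP(\mathcal E\cap\{\hat s=s\})\le2(s_0/(es))^s$ for $s\ge1$. Therefore
\[
\E[\hat s\,\ind_{\mathcal E}]\le s_0+\sum_{s>s_0}2s\,\frac{s_0}s\,e^{-s}\le3s_0 .
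\]
Divide by $n$ and note that $\log(3e^2k)\le C\delta J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $Y=\Pi X$. Let $\mathcal F$ be the intersection of the events in Lemmas \ref{lem:gapfree} and \ref{lem:part} with the event
\[
\max_{a\ne b}\|Ew_{ab}\|\le\sqrt{2/m}\,\big(\sqrt p+t+2\sqrt{\log k}\big).
\]
By Gaussian concentration and a union bound over pairs, $\PP(\mathcal F^c)\le4e^{-t^2/2}$. We verify the conditions of Proposition \ref{prop:master} with $\delta=C\eta$.

\emph{Condition (A).} On $\mathcal F$ we have $\|Ew_{ab}\|\le C\sqrt\eta\Delta$. As $w_{ab}$ lies in the span of $V$, Lemma \ref{lem:gapfree} gives
\begin{equation}\label{eq:lost}
\|(I-\Pi)Xw_{ab}\|^2\le2\omega/m\le C\eta\Delta^2 .
\end{equation}
Hence $d_{ab}\ge(1-C\sqrt\eta)\Delta$.

\emph{Condition (B).} Since $R=\Pi EQ$, this follows from Lemma \ref{lem:part}, from $t^2\le t\sqrt n$, and from $4M/m\le\Delta^2/400$.

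\emph{Condition (C).} Write $F=G-K$ with $K=X^T(I-\Pi)X$. Fix $z$ with $s=s(z)\ge1$. On $\mathcal F$ we have $\|D_z\|_F\ge(1-C\sqrt\eta)\sqrt s\,\Delta$. Together with \eqref{eq:lost}, this gives
\[
\|XT_z\|_F\le(1+C\sqrt\eta)\|D_z\|_F .
\]
Moreover $\|QKw_{ab}\|=\|Z^T(I-\Pi)Xw_{ab}\|\le\|Z\|\sqrt{2\omega/m}$. Therefore
\[
\frac{n+1}{N^2}\|QKT_z\|_F^2\le Cs\Big(1+\frac pn\Big)\frac\omega m\le Cs(\eta+\rho)\Delta^2\le C(\eta+\rho)\|D_z\|_F^2 .
\]
The middle inequality uses \eqref{eq:lost} if $p\le n$, and $\omega\le Cp$ if $p>n$.

Apply Lemma \ref{lem:tail} to $G$ and to $-K$. Outside an event of probability $2e^{-u^2/2}$, we have on $\mathcal F$
\[
\Xi_z(F)\le u\,(1+C\sqrt\eta+C\sqrt\rho)\|D_z\|_F .
\]
Choose
\[
J=\frac{1-C_1\sqrt\eta}{(1+C_1\sqrt\rho)^2}\,\frac{\Delta^2}8,\qquad u=x\sqrt{8sJ}.
\]
If $C_1$ is a large enough constant and $c_0$ is small, the upper bound on $\Xi_z(F)$ is strictly less than $x\|D_z\|_F^2$. This proves (C).

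Finally, $J\ge c\min(\Delta^2,\Delta^2/\rho)$, and
\[
\frac{\Delta^2}\rho=\frac nm\Big(\frac{m\Delta^2}p\Big)^2\ge\frac n{m\eta^2}.
\]
Hence $C\eta J\ge\log(n/m)+t^2/m$, and Proposition \ref{prop:master} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:shrink}}

Let $Y$ be the embedding of Algorithm 2 and $\mathcal F$ the event of Lemma \ref{lem:high}. On $\mathcal F$, at most $k$ eigenvalues of $G$ exceed $\tau$, so $F=(G-\tau I)_+$. By \eqref{eq:floor} and $\tau\le p+15\sqrt{np}$,
\begin{equation}\label{eq:sandwich}
G-\tau I\preceq F\preceq G-\tau I+19\sqrt{np}\,I .
\end{equation}
We verify the conditions of Proposition \ref{prop:master} with $\delta=C\eta'$.

\emph{Condition (A).} We have $\|U^TXw_{ab}\|\ge\Delta-3\sqrt{2n/m}\ge(1-C\sqrt{\eta'})\Delta$. By \eqref{eq:floor} and \eqref{eq:sandwich},
\[
d_{ab}^2\ge\|Xw_{ab}\|^2-\tau\|w_{ab}\|^2\ge\|U^TXw_{ab}\|^2-38\sqrt{np}/m\ge(1-C\sqrt{\eta'})\Delta^2 .
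\]

\emph{Condition (B).} Since $QGQ\preceq\|Z\|^2Q\preceq\tau Q$, \eqref{eq:sandwich} gives $\|R\|^2\le19\sqrt{np}$. By Lemma \ref{lem:part},
\[
\|RB\|_F^2\le\|R\|^2\|QB\|_F^2\le38\,\eta's\Delta^2 .
\]

\emph{Condition (C).} The matrix $F=X^T\big(\sum_{j\le k}(1-\tau/\hat\sigma_j^2)_+\hat u_j\hat u_j^T\big)X$ has the form required in Lemma \ref{lem:tail}. Let $s=s(z)$. By \eqref{eq:var} and the first inequality in \eqref{eq:sandwich}, on $\mathcal F$,
\[
\frac{n+1}{N^2}\|QFT_z\|_F^2\le(1+C\zeta)\|XT_z\|_F^2\le(1+C\zeta)\big(\|D_z\|_F^2+2s\tau/m\big).
\]
The function $y\mapsto y^2/(y+2s\tau/m)$ is increasing. Also $\|D_z\|_F^2\ge(1-C\sqrt{\eta'})s\Delta^2$ and $2\tau/m\le2p/m+30\eta'\Delta^2$. So Lemma \ref{lem:tail}, with $u=x\sqrt{8sJ}$, gives (C) for
\[
J=\frac{1-C_1\sqrt{\eta'}}{1+C_1\zeta}\,\I .
\]

Finally, $J\ge c\min(\Delta^2,m\Delta^4/p)\ge cn/(m\eta')$, while $\log(n/m)+t^2/m\le2n/m$. Proposition \ref{prop:master} therefore applies, and the theorem follows since $\ell\le1$. \qed

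\appendix

\section{Proofs of Key Lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:gapfree}]
If $p\le k$, then $\Pi=I$ and the deterministic claims are trivial. Otherwise, $XX^T-ZZ^T=\bar X\bar X^T$ is positive semidefinite of rank at most $k$. Weyl's inequalities then give the claim on the eigenvalues. For a unit vector $u$ in the range of $I-\Pi$, it follows that
\[
\|\bar X^Tu\|^2=u^TXX^Tu-u^TZZ^Tu\le\omega .
\]
Put $r=\sqrt p+t$. With probability at least $1-2e^{-t^2/2}$, all eigenvalues of $ZZ^T$ lie in $[(\sqrt N-r)_+^2,(\sqrt N+r)^2]$. This interval has length at most $4r(\sqrt N+r)$. Both bounds follow since $t\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
We have $\Xi_z(G)=\langle ZV_\perp^T,XT_z\rangle$, and $XT_z$ is a function of $\bar X$. Given $\bar X$, this is a centered Gaussian variable with variance at most $\|XT_z\|_F^2$. This proves the first bound.

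For the second, write $\Xi_z(K)=\tr A$ with $A=V_\perp^TKT_zV_\perp$. This matrix has rank at most $k\le N$, and $\|A\|_F\le\|QKT_z\|_F$. The transformation in \eqref{eq:rot} fixes $XX^T$ and $\|QKT_z\|_F$, and it replaces $A$ by $O^TA$. It therefore suffices to prove that, for fixed $A$ and Haar distributed $O$,
\begin{equation}\label{eq:mgf}
\E\exp\big(\lambda\tr(O^TA)\big)\le\exp\Big(\frac{\lambda^2(n+1)\|A\|_F^2}{2N^2}\Big).
\end{equation}
We use the classical comparison of Haar and Gaussian matrices (see \cite{MP81}), keeping track of the constant.

Let $\Gamma$ be a standard Gaussian $N\times k$ matrix, with polar decomposition $\Gamma=O_1S$. The two factors are independent, $O_1$ is distributed as the first $k$ columns of $O$, and $\E S=\mu I_k$ for some $\mu>0$. We have $\E\tr S^2=kN$ and $\E\tr S^4=kN(N+k+1)$. H\"older's inequality
\[
\E\tr S^2\le(\E\tr S)^{2/3}(\E\tr S^4)^{1/3}
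\]
then gives $\mu^2\ge N^2/(n+1)$.

Let $a_1,\dots,a_k$ be the leading singular values of $A$. Then $\tr(O^TA)$ has the law of $\sum_ja_j(O_1)_{jj}$. Since $\E[\Gamma\mid O_1]=\mu O_1$, Jensen's inequality bounds the left side of \eqref{eq:mgf} by
\[
\E\exp\Big(\frac\lambda\mu\sum_ja_j\Gamma_{jj}\Big)=\exp\Big(\frac{\lambda^2\|A\|_F^2}{2\mu^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:part}]
Let $B\in\mathcal P_s$, and let $S$ be the deleted set. The entries of $B$ are nonnegative, its rows sum to one, and $\tr B\le k$. Hence
\[
\|QB\|_F^2=\tr B-\tr(B^*B)\le\sum_a\frac1{|\mathcal C_a|}\sum_{i\in\mathcal C_a,\,j\notin\mathcal C_a}B_{ij}\le\frac{2s}m .
\]
The last step holds because every nonzero term has $i\in S$ or $j\in S$.

Next we count $\mathcal P_s$. At most $\lfloor s/m\rfloor$ true clusters are contained in $S$. On the complement of $S$, the partition refines the true one and has at most $k$ blocks. It is therefore obtained from the true one by $\lfloor s/m\rfloor$ successive splits of a block in two, some of which may be trivial. Each split can be chosen in at most $k2^M$ ways. Each point of $S$ is then placed in one of at most $k$ blocks. Thus
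\[
|\mathcal P_s|\le(enk/s)^s\,(k2^M)^{\lfloor s/m\rfloor}.
\]

For fixed $B$, the variable $\|EQB\|_F$ has mean at most $\sqrt p\,\|QB\|_F$ and is $\|QB\|$-Lipschitz in $E$. So, with probability at least $1-e^{-x}$,
\[
\|EQB\|_F^2\le4ps/m+4\min(1,2s/m)\,x .
\]
Take $x=s\log(e^2nk/s)+\lfloor s/m\rfloor(M+\log k)+t^2/2$. Summed over $s$ and $B$, the failure probabilities total at most $e^{-t^2/2}$. It remains to note that $\log k\le\log(n/m)$ and
\[
\min(1,2s/m)\log(e^2nk/s)\le\log(2e^2nk/m)\le C\log(n/m).
\]
For $s<m/2$ the first inequality holds because $y\log(b/y)$ increases on $(0,1]$ when $b\ge e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
The bound $\hat\sigma_{k+1}\le\|Z\|$ follows from Lemma \ref{lem:gapfree}. The bounds on $\|Z\|$ and $\|U^TE\|$ are the standard ones with deviation $\sqrt n$. For \eqref{eq:floor}, note that $(I-UU^T)X$ is a standard Gaussian $(p-k)\times n$ matrix in a suitable basis, and that
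\[
(\sqrt{p-k}-2\sqrt n)_+^2\ge p-4\sqrt{np}.
\]

For \eqref{eq:var}, condition on $\bar X$. Choose an orthogonal matrix $(U_0,U_1)$ such that $U_0$ has $k$ columns, whose span contains the range of $\bar X$. Then $Z_0=U_0^TZ$ and $Z_1=U_1^TZ$ are independent standard Gaussian matrices. Diagonalize $Z_1^TZ_1=\sum_{l\le N}h_lo_lo_l^T$. Given $Z_1$, the vectors $\gamma_l=Z_0o_l$ are independent $\mathcal N(0,I_k)$. With probability at least $1-2e^{-n/2}$, all $h_l$ lie in the interval
\[
\mathcal H=[\,p-4\sqrt{np},\ (\sqrt p+2\sqrt n)^2\,].
\]
This interval has length at most $12\sqrt{np}$, and it ends at least $2\sqrt{np}$ below $\tau$.

Let $Gv=\lambda v$. Since $U_1^TX=Z_1V_\perp^T$, multiplying by $V_\perp^T$ gives
\[
(\lambda I-Z_1^TZ_1)V_\perp^Tv=Z_0^TU_0^TXv .
\]
Summing over the eigenvectors of $G$ with $\lambda>\tau$, we obtain
\[
o_l^TV_\perp^T(G-\tau I)_+x=\langle\gamma_l,\varphi(h_l)\rangle,\qquad \varphi(y)=U_0^TXf_y(G)x,
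\]
where $f_y(\lambda)=(\lambda-\tau)/(\lambda-y)$ for $\lambda>\tau$, and $f_y(\lambda)=0$ otherwise.

For $y\in\mathcal H$ we have $0\le f_y\le1$ and $|\partial_yf_y|\le1/(4(\tau-y))\le1/(8\sqrt{np})$. Also $\|Xf(G)x\|\le\sup|f|\cdot\|Xx\|$ for every function $f$. Hence
\[
\|\varphi(y)\|\le\|Xx\|,\qquad\|\varphi'(y)\|\le\frac{\|Xx\|}{8\sqrt{np}}.
\]

Divide $\mathcal H$ into $q=\lceil(n/k)^{1/3}\rceil$ intervals $\mathcal H_j$ of equal length, with left endpoints $y_j$. Let $\Gamma_j$ be the $N_j\times k$ matrix whose rows are the $\gamma_l^T$ with $h_l\in\mathcal H_j$. Then
\[
\big(\langle\gamma_l,\varphi(h_l)\rangle\big)_{h_l\in\mathcal H_j}
=\Gamma_j\varphi(y_j)+\int_{\mathcal H_j}\operatorname{diag}(\ind\{h_l>y\})\,\Gamma_j\varphi'(y)\,dy .
\]
This vector has norm at most $(1+2/q)\|\Gamma_j\|\,\|Xx\|$. Thus, for all $x$,
\[
\|Q(G-\tau I)_+x\|\le(1+2/q)\Big(\sum_j\|\Gamma_j\|^2\Big)^{1/2}\|Xx\| .
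\]
Given $Z_1$, the middle factor is a $1$-Lipschitz function of the $\gamma_l$. Since $\E\|\Gamma_j\|^2\le(\sqrt{N_j}+2\sqrt k)^2$, its mean is at most $\sqrt N+2\sqrt{qk}$. With probability at least $1-e^{-t^2/2}$ it is therefore at most $\sqrt N+2\sqrt{qk}+t\le(1+C\zeta)\sqrt n$. As $1/q\le\zeta$, this proves \eqref{eq:var}.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{Proof of Proposition \ref{prop:minimax}}

Start from labels with cluster sizes $n_1,\dots,n_k$, and fix a set $S$ of $h\le m/3$ points in the first cluster. Redraw the labels in $S$ independently and uniformly from $\{1,2\}$. Let $\theta_1^*=-\theta_2^*=\mu$, with $\mu$ uniform on the sphere of radius $\Delta/2$. Fix the other centers far from this sphere and from each other. This prior is supported on $\Theta$.

Given an estimator $\hat z$, let $\phi$ be a permutation that minimizes its number of errors outside $S$. This choice does not use the random labels. For any other permutation, there is a cluster on which every point outside $S$ is an error for that permutation or for $\phi$. So any other permutation makes at least $(m-h)/2\ge h$ errors. Consequently
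\[
n\ell(\hat z,z^*)\ge\sum_{i\in S}\ind\{\phi(\hat z_i)\ne z_i^*\}.
\]

Fix $i\in S$ and reveal all other labels. Encode the labels $1,2$ by signs $\varsigma_j$, and let sums run over these two clusters. The likelihood, integrated over $\mu$, is an increasing function of $\|\sum_j\varsigma_jX_j\|$. The Bayes rule for $\varsigma_i$ is therefore the sign of $\langle X_i,\bar\mu\rangle$, where
\[
\bar\mu=\frac1{2m-1}\sum_{j\ne i}\varsigma_jX_j=\mu+\frac g{\sqrt{2m-1}},\qquad g\sim\mathcal N(0,I_p).
\]
Its error probability is $\E\,\bar\Phi(\langle\bar\mu,\mu\rangle/\|\bar\mu\|)$, where $\bar\Phi$ is the standard Gaussian tail function.

With probability at least $c$, we have $\langle g,\mu\rangle\le0$ and the component of $g$ orthogonal to $\mu$ has squared norm at least $p-1$. On this event,
\[
\frac{\langle\bar\mu,\mu\rangle}{\|\bar\mu\|}\le\frac{\|\mu\|^2}{\sqrt{\|\mu\|^2+(p-1)/(2m)}}=(1+o(1))\sqrt{2\I}.
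\]
Sum over $i\in S$ and use $\bar\Phi(x)\ge ce^{-x^2/2}/(1+x)$ for $x\ge0$. \qed

\subsection{Two Ways for $k$-means to Fail}

In this and the next subsection we assume the hypotheses of Theorem \ref{thm:lower}, so that $m\to\infty$ and $N\sim n$. We take $Y=\Pi X$ and put
\[
d=d_{12},\qquad\nu=\|QFw_{12}\|,\qquad L=\|R\|+\sqrt m\max_{a,b}d_{ab}.
\]
These quantities are unchanged by the transformation in \eqref{eq:rot}. We write ``whp'' for ``with probability tending to one''.

\begin{lemma}\label{lem:fail}
\begin{enumerate}
\item[(i)] Let $\log(n/m)\ll J\ll n$ and $0<\varrho\le1$, and let $\mathcal G=\{md^2\ge\varrho L^2,\ 0<nd^4\le8J\nu^2\}$. Then
\[
\E\,\ell(\hat z,z^*)\ge\PP(\mathcal G)\,\varrho^2e^{-(1+o(1))J}.
\]
\item[(ii)] If $k\ge3$, then whp the inequality $md^2\le M/2000$ implies $\ell(\hat z,z^*)\ge cm^2/(nL^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel $\hat z$ so that it has $s=n\ell(\hat z,z^*)$ errors. Denote its clusters by $\hat{\mathcal C}_a$ and their means by $\hat c_a$. Since $R1_{\mathcal C_a}=0$,
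\[
|\hat{\mathcal C}_a|(\hat c_a-\bar y_a)=R(1_{\hat{\mathcal C}_a}-1_{\mathcal C_a})+\sum_{i\in\hat{\mathcal C}_a\setminus\mathcal C_a}(\bar y_{z_i^*}-\bar y_a).
\]
Hence
\begin{equation}\label{eq:centers}
\|\hat c_a-\bar y_a\|\le2L\sqrt s/m\qquad\text{whenever }s\le m/2 .
\end{equation}

(i) Let $\xi_i=e_i^TQFw_{12}$. For $i\in\mathcal C_1$ we have $\|Y_i-\bar y_1\|^2-\|Y_i-\bar y_2\|^2=2\xi_i-d^2$. Put
\[
S=\{i\in\mathcal C_1:\xi_i\ge(\tfrac12+J^{-1})d^2\},\qquad\alpha=\Big(\frac\varrho{10J}\Big)^2 .
\]
We claim that $s\ge\alpha|S|$ on $\mathcal G$.

Suppose not. Then at least half of the points of $S$ are correctly labelled. Let $y$ be the mean of their embeddings. A difference of two squared distances is affine in the point, so
\[
\|y-\bar y_1\|^2-\|y-\bar y_2\|^2\ge2d^2/J,\qquad\|y-\hat c_1\|^2-\|y-\hat c_2\|^2\le0 .
\]
The second inequality holds because $k$-means assigns each point to a nearest center. For $a=1,2$ we have $\|y-\bar y_a\|\le2L/\sqrt{|S|}$. By \eqref{eq:centers} and $|S|\le m$,
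\[
\|\hat c_a-\bar y_a\|<2L\sqrt{\alpha|S|}/m\le L/\sqrt{|S|}.
\]
So replacing $\bar y_a$ by $\hat c_a$ changes $\|y-\bar y_a\|^2$ by less than $10L^2\sqrt\alpha/m\le d^2/J$. This is a contradiction, and the claim follows.

By \eqref{eq:rot}, given $(d,\nu,L)$, the vector $QFw_{12}$ is uniform on the sphere of radius $\nu$ in the range of $Q$. Thus for $i\in\mathcal C_1$, $\xi_i$ has the conditional law of $\nu\sqrt{1-1/m}\,u_1$, with $u$ uniform on the unit sphere of $\R^N$. On $\mathcal G$, we have $i\in S$ as soon as $\sqrt Nu_1\ge x$, for a deterministic $x=(1+o(1))\sqrt{2J}$. Writing $u$ as a normalized Gaussian vector, we get
\[
\PP(\sqrt Nu_1\ge x)\ge\bar\Phi\Big(\frac x{\sqrt{1-x^2/N}}\Big)\,\PP(\chi^2_{N-1}\le N)=e^{-(1+o(1))J}.
\]
Hence $\E\,\ell(\hat z,z^*)\ge\alpha(m/n)\PP(\mathcal G)e^{-(1+o(1))J}$, which proves (i).

(ii) Let $\Pi_0$ be a projector of rank $k$, depending only on $\bar X$, whose range contains that of $\bar X$. Among projectors of rank $k$, $\Pi$ maximizes the trace against $XX^T$, and $\Pi_0$ maximizes the trace against $\bar X\bar X^T$. Therefore
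\[
k\|R\|^2\ge\tr(\Pi ZZ^T)\ge\tr(\Pi_0ZZ^T)\sim\chi^2_{kN},
\]
and $\|R\|^2\ge N/2$ whp.

Let $u$ be a leading left singular vector of $R$, chosen as a function of $RR^T$. By \eqref{eq:rot}, $R^Tu$ has the law of $\|R\|\,Qg/\|Qg\|$ for an independent standard Gaussian vector $g$. Whp $\|R\|/\|Qg\|\ge1/2$, and we have $\bar\Phi(1/2)>1/4$. So whp at least $M/4$ points of $\mathcal C_k$ satisfy $\langle Y_i-\bar y_k,u\rangle\ge1/4$, and at least $M/4$ satisfy $\langle Y_i-\bar y_k,u\rangle\le-1/4$.

On these events, suppose that $md^2\le M/2000$ and $s\le m^2/(8000L^2)$. As $L^2\ge N/2\ge m/2$, we have $s\le m/8$. By \eqref{eq:centers}, merging $\hat{\mathcal C}_1$ and $\hat{\mathcal C}_2$ raises the cost by at most
\[
m\|\hat c_1-\hat c_2\|^2\le9M/2000 .
\]
It also frees one center. Replacing $u$ by $-u$ if necessary, assume that $\langle\hat c_k-\bar y_k,u\rangle\le0$. Then at least $M/8$ points of $\hat{\mathcal C}_k$ satisfy $\langle Y_i-\hat c_k,u\rangle\ge1/4$. Moving them to the new center $\hat c_k+u/4$ lowers the cost by at least $M/128>9M/2000$. This contradicts the optimality of $\hat z$.
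\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Since $k\le p\ll m\Delta^2$, we have $\|EV\|=o_P(\sqrt m\Delta)$. Hence, uniformly in $a\ne b$,
\[
d_{ab}\le\|Xw_{ab}\|=(1+o_P(1))\|\theta_a^*-\theta_b^*\| .
\]
Also $\|R\|^2\le\|Z\|^2\le C(n+p)$ whp. Below, $K_0$ is a large absolute constant.

\paragraph{Part (a).} Take $\theta_a^*=\Delta e_a/\sqrt2$. Whp $d^2\le2\Delta^2$ and $L^2\le Cn$. The claim follows from Lemma \ref{lem:fail}(ii).

\paragraph{Part (b).} Put $\Lambda^2=\Delta^2+K_0\sqrt{np}/m$, and take
\[
\theta_1^*=\Lambda e_2+\tfrac\Delta2e_1,\qquad\theta_2^*=\Lambda e_2-\tfrac\Delta2e_1,\qquad\theta_a^*=\Lambda e_a\quad(a\ge3).
\]
Then $x_1=(v_1-v_2)/\sqrt2$ is a right singular vector of $P$ with squared singular value $\kappa=m\Delta^2/2$. The other $k-1$ nonzero squared singular values are at least $m\Lambda^2$. In particular, $\|Xx\|=(1+o_P(1))\|Px\|$ uniformly on the span of $V$, and $\bar X$ has rank $k$ whp. Let $\Pi_0$ be the projector on its range.

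Put $u=Xx_1/\sqrt\kappa$ and $\delta=\|(I-\Pi)u\|$. Since $Xw_{12}=-\Delta u$,
\[
d^2=(1-\delta^2+o_P(1))\Delta^2 .
\]
We will bound $\delta$ from below.

Let $W=ZZ^T-NI$. With probability at least $0.9$, $\|W\|\le C\sqrt{np}$. Write a unit vector in the range of $\Pi_0$ as $X(\alpha x_1+x')$, with $x'$ in the span of $V$ and orthogonal to $x_1$. Whp $\alpha^2\kappa+m\Lambda^2\|x'\|^2\le4$ for all such vectors. As $\Pi$ and $\Pi_0$ have equal rank, Lemma \ref{lem:gapfree} gives
\[
\varepsilon:=\|\Pi-\Pi_0\|=\|(I-\Pi)\Pi_0\|\le2\delta+C/\sqrt{K_0}.
\]

Let $u'=\kappa(\bar X\bar X^T)^+u$, where $+$ denotes the pseudoinverse. Then $\langle u,u'\rangle=1$, so $\|u'\|\ge1/2$ whp. Moreover
\[
(XX^T-NI)u'=\kappa u+Wu' .
\]
Apply $I-\Pi$, which commutes with $XX^T$. By Lemma \ref{lem:gapfree}, the left side then has norm at most $\|W\|\varepsilon\|u'\|$. Therefore
\[
\kappa\delta\ge\|(I-\Pi_0)Wu'\|-2\varepsilon\|W\|\,\|u'\| .
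\]
Given $\bar X$, the ratio $\|(I-\Pi_0)Wu'\|^2/\|u'\|^2$ is a product of independent $\chi^2_N$ and $\chi^2_{p-k}$ variables. Since $p\ge2k$, it exceeds $cnp$ with probability at least $0.9$. Hence $\kappa\delta\ge(c-C\varepsilon)\sqrt{np}\,\|u'\|$.

For $K_0$ large, either $\delta$ exceeds an absolute constant or $C\varepsilon\le c/2$. We conclude that, with probability at least $3/4$,
\[
\delta\ge c\min\{1,\sqrt{np}/(m\Delta^2)\}.
\]

Since $p\ll n$, we also have $\nu=\|Z^T\Pi Xw_{12}\|\ge(1-o_P(1))\sqrt n\,d$. So, with probability at least $2/3$, we have $nd^4\le8J\nu^2$ and $L^2\le Cn\Delta^2$, where $J\asymp\Delta^2$ is the exponent in (b).

Split this event according to whether $d^2>1/2000$. One of the two parts has probability at least $1/3$. If it is the first, apply Lemma \ref{lem:fail}(i) with $\varrho=cm/(n\Delta^2)=e^{-o(\Delta^2)}$. If it is the second, Lemma \ref{lem:fail}(ii) gives $\E\,\ell(\hat z,z^*)\ge cm^2/(n^2\Delta^2)=e^{-o(\Delta^2)}$. In both cases (b) follows.

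\paragraph{Part (c).} Take $\theta_1^*=re_1$ with $mr^2=K_0\sqrt{np}$, and $\theta_a^*=\Delta e_a$ for $a\ge2$. Note that $mr^2\ll p\ll m\Delta^2$. By Lemma \ref{lem:gapfree}, whp $d=(1+o(1))\Delta$ and $L^2\le Cm\Delta^2$. It remains to bound $\nu$ from below.

Let $\Pi'$ be the projector on $\hat v_1,\dots,\hat v_k$, so that $F=G\Pi'$. Put $G_0=G-pI$. By Lemma \ref{lem:high}, whp
\[
\|G_0(I-\Pi')\|\le8\sqrt{np}.
\]
On the same event, \eqref{eq:floor} shows that every unit vector $x$ in the range of $I-\Pi'$ satisfies $\|U^TXx\|^2\le12\sqrt{np}$. Hence $\|P(I-\Pi')\|^2\le C\sqrt{np}$. The vectors $v_a$ are right singular vectors of $P$, so
\begin{equation}\label{eq:angles}
\|\Pi'-B^*\|=\|B^*(I-\Pi')\|\le C/\sqrt{K_0},\qquad\|(I-\Pi')v_2\|=o(1).
\end{equation}

Write $G_0v_1=K_0\sqrt{np}\,v_1+b$, where
\[
b=E^TPv_1+P^TEv_1+(E^TE-pI)v_1 .
\]
The first two terms have expected squared norms $nK_0\sqrt{np}$ and $\|P\|_F^2\le n\Delta^2$, which are both $o(np)$. Hence $\|b\|\le C\sqrt{np}$ whp, with $C$ independent of $K_0$. By the independence of $Z$ and $\bar X$,
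\begin{equation}\label{eq:QG}
\|QGv_a\|=\|Z^TXv_a\|=(1+o_P(1))\sqrt n\,\|Xv_a\|,\qquad a=1,2 .
\end{equation}
In particular, $\|Qb\|=\|QGv_1\|=(1+o_P(1))\sqrt{np}$. Since $G_0$ commutes with $\Pi'$, for $K_0$ large we have whp
\[
(K_0+8)\sqrt{np}\,\|(I-\Pi')v_1\|\ge\|(I-\Pi')b\|\ge\|Qb\|-\|\Pi'-B^*\|\,\|b\|\ge\tfrac12\sqrt{np}.
\]
Fix such a $K_0$. By \eqref{eq:angles}, it follows that $\|Q\Pi'v_1\|=\|Q(I-\Pi')v_1\|\ge c$, whereas $\|Q\Pi'v_2\|=o(1)$.

Now use the identity
\[
QFv_a=QGv_a+p\,Q\Pi'v_a-QG_0(I-\Pi')v_a .
\]
Together with \eqref{eq:QG} and $\sqrt{np}\ll p$, it shows that whp
\[
\|QFv_1\|\ge cp,\qquad\|QFv_2\|\ge(1-o(1))\sqrt{nm}\,\Delta-o(p).
\]

The map $X\mapsto(I-2e_1e_1^T)X(I-2v_1v_1^T)$ preserves the law of $X$. It changes the sign of $QFv_1$ and fixes $QFv_2$. So the inner product of these two vectors is nonpositive with probability at least $1/2$. As $w_{12}=(v_2-v_1)/\sqrt m$, with probability at least $1/2-o(1)$,
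\[
\nu^2\ge\frac{\|QFv_1\|^2+\|QFv_2\|^2}m\ge(1-o(1))\,n\Delta^2(1+c\rho).
\]
Apply Lemma \ref{lem:fail}(i) with constant $\varrho$ and $J=(1+o(1))\Delta^2/(8(1+c\rho))$. The requirement $J\gg\log(n/m)$ holds because $\Delta^2/\rho\gg n/m$. \qed

\subsection{Proof of Corollary \ref{cor:iff}}

For large $n$, all cluster sizes in $\Theta$ lie between $2m/3$ and $4M/3$. If $m\Delta^2\gg\sqrt{np}+p^2/n$, apply Theorem \ref{thm:main} with $t=\Delta$. By \eqref{eq:range}, we have $t\le\sqrt n$ and $t\sqrt n\ll m\Delta^2$. So $\eta,\rho\to0$, and the upper bound follows.

Conversely, suppose that $m\Delta^2=O(\sqrt{np}+p^2/n)$ along a subsequence. We pass to further subsequences as needed. If $p/(m\Delta^2)$ stays bounded away from zero, then $8\I/\Delta^2$ stays bounded away from one, and Proposition \ref{prop:minimax} contradicts the upper bound.

Otherwise $p\ll m\Delta^2$. Then $p\ll\sqrt{np}+p^2/n$, so we may assume that $p\ll n$ or $p\gg n$. In the first case $m\Delta^2=O(\sqrt{np})=o(n)$, which forces $k\ge3$, and Theorem \ref{thm:lower}(b) contradicts the upper bound. In the second case $\rho$ stays bounded away from zero, and Theorem \ref{thm:lower}(c) does so. \qed

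\end{document}
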